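\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{teo*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{conventions}{Conventions}

\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\sI}{\mathscr I}
\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}

\title{Local Donaldson-Thomas contributions via monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

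\begin{document}

\begin{abstract}
Let $Q^n_C$ be the Quot scheme of length $n$ quotients of the ideal sheaf of a smooth curve $C$ in a smooth quasi-projective threefold. Ricolfi proved that its Behrend weighted Euler characteristic is $(-1)^n\chi(Q^n_C)$. We give a short proof. The support of a quotient is moved into a plane in $\bA^3$, and the coordinate normal to that plane is rescaled. At the fixed points the monodromy of a cubic potential is trivial, which determines the sign. The argument needs no obstruction theory, no tangent space calculation and no stratification by partitions, and it includes the formula of Behrend and Fantechi for the Hilbert scheme of points.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

In degree zero, the Donaldson-Thomas (DT) invariants of a Calabi-Yau threefold differ from topological Euler characteristics only by a sign. This was predicted in~\cite{MNOP}, and Behrend and Fantechi~\cite[Thm.~4.11]{BF} showed that every smooth threefold $Y$ satisfies
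\begin{equation}\label{eq:hilb}
\tilde\chi(\Hilb^nY)=(-1)^n\chi(\Hilb^nY),
\end{equation}
where $\tilde\chi(X)=\chi(X,\nu_X)$ and $\nu_X$ is the Behrend function~\cite{Beh}. Ricolfi~\cite{Ric} extended the formula to points moving around a fixed smooth curve, and deduced the DT/PT correspondence for the contribution of a smooth rigid curve in a projective Calabi-Yau threefold. This note gives a short proof of his extension.

\subsection{Main result}
For a curve $C\subset Y$, write $Q^n_C=\Quot_n(\sI_C)$ for the scheme of zero-dimensional quotients of length $n$ of its ideal sheaf. The following is \cite[Thm.~4.1]{Ric}; we prove it in \S~\ref{sec:euler}.

\begin{teo*}
For every smooth curve $C$ in a smooth quasi-projective threefold $Y$ and every $n\geq 0$,
\begin{equation}\label{eq:main}
\tilde\chi(Q^n_C)=(-1)^n\chi(Q^n_C).
\end{equation}
\end{teo*}

The proof rests on one symmetry of the line $L=\{x=y=0\}\subset\bA^3$, namely the $\bC^\times$-action
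\begin{equation}\label{eq:action}
t\cdot(x,y,z)=(tx,y,z).
\end{equation}
We use it in two ways. First, it rescales a potential for $Q^n_L$ with weight \emph{one}. This trivializes the Milnor fibration and forces $\nu=(-1)^n$ at every fixed point, isolated or not (\S~\ref{sec:local}). Second, it fixes a whole \emph{plane} containing $L$. The plane has room for any finite configuration of points on and off the line, so every fibre of the support map $Q^n_C\to\Sym^nY$ can be identified with an invariant subset of $Q^n_L$ (\S~\ref{sec:cycles}). Thus \eqref{eq:main} holds fibre by fibre.

\subsection{Earlier work}
The idea of combining a local model with a torus action is due to Behrend and Fantechi~\cite{BF}. The proof in~\cite{Ric} follows \cite{BF,BB} in using the torus that preserves the Calabi-Yau form. There the local sign comes from the symmetric obstruction theory on a Hilbert scheme of the resolved conifold, the localization theorem of~\cite{BF}, and the calculations in~\cite{MNOP,BB} showing that the fixed points are isolated and giving the parity of their tangent spaces. The passage to $Y$ uses \'etale maps between Quot schemes, local triviality of the punctual strata, Galois covers of the other strata, and formula~\eqref{eq:hilb}. The action \eqref{eq:action} lets us omit all of these, and \eqref{eq:hilb} comes out as the case $C=\emptyset$. A motivic refinement of the theorem is due to Davison and Ricolfi~\cite{DR}. For projective Calabi-Yau threefolds, Hall algebra methods give related formulas, with the weight taken from the ambient moduli space of sheaves~\cite{BR}.

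Two of our ingredients are known, and we prove both in the form we need. Davison and Ricolfi~\cite{DR} showed that $Q^n_L$ is a critical locus, by restriction from the conifold; a critical chart for it is also used in~\cite{She}. We check this directly, by a trace argument modelled on the ADHM description of $\Hilb^n\bA^2$ in~\cite[Ch.~2]{Nak}. The combination of a weight one action with A'Campo's theorem appears in work of Jiang~\cite[Cor.~2.2, Prop.~5.1]{Jia}, who uses it to find the Behrend function of $\Hilb^n\bA^3$ at monomial and other suitably graded ideals. The case of a potential that is linear on the fibres of a vector bundle is in~\cite[Prop.~5.5]{JT}. What we add is the observation that the single action \eqref{eq:action} gives both the sign in the presence of a curve and the passage to an arbitrary pair $C\subset Y$.

\begin{conventions}
Schemes are separated and of finite type over $\bC$, and points are closed. The curve $C$ is closed in $Y$; it may be disconnected or empty. Since $Q^0_C$ is a reduced point, we assume $n\geq1$. For a constructible function $\phi$ on $X$ we put $\chi(X,\phi)=\sum_k k\,\chi(\phi^{-1}(k))$. We use the following general properties of the Behrend function.
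\begin{itemize}
\item[(B1)] If $g:X\to X'$ is smooth of relative dimension $d$, then $\nu_X=(-1)^dg^\ast\nu_{X'}$ \cite[Prop.~1.5]{Beh}. In particular $\nu_X$ is invariant under automorphisms.
\item[(B2)] The value $\nu_X(p)$ depends only on the $\bC$-algebra $\widehat{\sO}_{X,p}$. This follows from (B1), as pointed schemes with isomorphic complete local rings have a common \'etale neighbourhood~\cite[Cor.~2.6]{Art}.
\item[(B3)] If $X=\Crit(f)$ is the critical scheme of a regular function on a smooth variety of dimension $d$, then $\nu_X(P)=(-1)^d(1-\chi(\MF_P))$, where $\MF_P$ is the Milnor fibre of $f$ at $P$ \cite[\S~1.2]{Beh}.
\end{itemize}
\end{conventions}

\section{The affine model}\label{sec:local}

Let $I=(x,y)\subset\bC[x,y,z]$ be the ideal of $L$, and set $M_n=Q^n_L$. The action \eqref{eq:action} preserves $L$, so it induces an action on $M_n$. In this section we compute the Behrend function of $M_n$ at the fixed points.

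\subsection{The potential}
Let $\widetilde M_n\to M_n$ be the principal $\mathrm{GL}_n$-bundle parametrizing a quotient of $I$ together with a basis of that quotient. For a $\bC$-algebra $R$, an $R$-valued point of $\widetilde M_n$ is an $R[x,y,z]$-module structure on $R^n$ with a surjection $I\otimes_\bC R\to R^n$. Let $A,B,Z$ be the matrices by which $x,y,z$ act, and let $u,v\in R^n$ be the images of $x,y\in I$. The only relation between these two generators of $I$ is the Koszul relation. Hence $\widetilde M_n$ is the scheme of tuples $(A,B,Z,u,v)$ satisfying the equations
\begin{equation}\label{eq:module}
[A,B]=[Z,A]=[Z,B]=0,\qquad Av=Bu,
\end{equation}
and the open condition
\begin{equation}\label{eq:span}
\text{the vectors $mu$ and $mv$, for $m$ a word in $A,B,Z$, span $R^n$.}
\end{equation}

Now drop the equations and add a row vector $w$. Let $U\subset\bA^{3n^2+3n}$ be the open set of tuples $(A,B,Z,u,v,w)$ satisfying \eqref{eq:span}, and define
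\[
f:U\to\bA^1,\qquad f=\Tr\bigl(Z[A,B]\bigr)+w(Av-Bu).
\]

\begin{prop}[cf.~\cite{DR}]\label{prop:crit}
As closed subschemes of $U$, we have $\Crit(f)=\widetilde M_n\times\{0\}$.
\end{prop}

\begin{proof}
Differentiating with respect to $Z,B,A,w,v,u$ in turn, we find the equations of $\Crit(f)$:
\[
[A,B]=0,\quad [Z,A]=uw,\quad [Z,B]=vw,\quad Av=Bu,\quad wA=0,\quad wB=0.
\]
For $w=0$ they reduce to \eqref{eq:module}. So it suffices to show that $w=0$ at every $R$-valued point of $\Crit(f)$. For $k\geq0$, cyclicity of the trace gives
\[
wZ^ku=\Tr(Z^kuw)=\Tr\bigl(Z^k[Z,A]\bigr)=0.
\]
Consequently
\[
wZ^{k+1}A=wZ^k(AZ+uw)=(wZ^kA)Z,
\]
and since $wA=0$, induction gives $wZ^kA=0$ for all $k$. In the same way $wZ^kv=0$ and $wZ^kB=0$. Every word $m$ is either a power of $Z$ or begins with some $Z^kA$ or $Z^kB$. Therefore $wmu=wmv=0$ for all $m$, and $w=0$ by \eqref{eq:span}.
\end{proof}

\subsection{The sign}
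Let $f$ be any nonconstant complex polynomial vanishing at a point $P$. For a small ball $\mathbb B$ centred at $P$, and $\delta>0$ small compared to its radius, the \emph{Milnor fibration} is the fibre bundle
\[
f:\mathbb B\cap f^{-1}(\delta S^1)\to\delta S^1,
\]
with fibre $\MF_P=\mathbb B\cap f^{-1}(\delta)$. We need one classical fact about its monodromy $h$, valid for arbitrary critical points, isolated or not.

\begin{teo}[A'Campo~\cite{AC}; see also~\cite{GLN}]\label{thm:acampo}
If $df(P)=0$, then the Lefschetz number $\sum_i(-1)^i\Tr\bigl(h^\ast\,|\,H^i(\MF_P,\mathbb Q)\bigr)$ is zero.
\end{teo}

\begin{prop}\label{prop:sign}
The function $\nu_{M_n}$ takes the value $(-1)^n$ at every $\bC^\times$-fixed point of $M_n$.
\end{prop}

\begin{proof}
A fixed point is a quotient $F=I/J$ with $J$ homogeneous for the grading $\deg x=1$, $\deg y=\deg z=0$. Choose a homogeneous basis of $F$, of degrees $d_1,\dots,d_n$, and let $P\in\widetilde M_n=\Crit(f)$ be the corresponding point. Put $g_t=\diag(t^{-d_1},\dots,t^{-d_n})$ and let the unit circle act on $\bC^{3n^2+3n}$ by
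\[
t\ast(A,B,Z,u,v,w)=\bigl(t\,g_tAg_t^{-1},\ g_tBg_t^{-1},\ g_tZg_t^{-1},\ t\,g_tu,\ g_tv,\ wg_t^{-1}\bigr).
\]
At $P$, the matrix $A$ raises degrees by one, $B$ and $Z$ preserve them, $u$ has degree one, $v$ has degree zero, and $w=0$. So $P$ is fixed. Each coordinate is multiplied by a power of $t$, so the action is unitary and preserves every ball centred at $P$. Moreover
\[
f(t\ast q)=t\,f(q)
\]
for all $q$. It follows that $f(P)=0$ and that
\[
S^1\times\MF_P\to\mathbb B\cap f^{-1}(\delta S^1),\qquad (t,q)\mapsto t\ast q,
\]
is a trivialization of the Milnor fibration. The monodromy is thus the identity, whose Lefschetz number is $\chi(\MF_P)$. By Theorem~\ref{thm:acampo}, $\chi(\MF_P)=0$, and (B3) gives
\[
\nu_{\widetilde M_n}(P)=(-1)^{3n^2+3n}=1.
\]
Finally $\widetilde M_n\to M_n$ is smooth of relative dimension $n^2$, so (B1) gives $\nu_{M_n}([F])=(-1)^{n^2}=(-1)^n$.
\end{proof}

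\section{Cycles and Quot schemes}\label{sec:cycles}

We return to a smooth curve $C$ in a smooth quasi-projective threefold $Y$. Taking the zero-cycle of a quotient defines Grothendieck's support morphism
\[
\sigma:Q^n_C\to\Sym^nY,\qquad [F]\mapsto\sum_{p}\length(F_p)\cdot p;
\]
see \cite[\S~6]{Gro} or~\cite{FR}. We write $Q_\gamma$ for the reduced fibre over a cycle $\gamma$. Likewise, $M_{\gamma'}\subset M_n$ denotes the reduced fibre over a cycle $\gamma'$ on $\bA^3$.

\begin{prop}\label{prop:move}
For every $\gamma\in\Sym^nY$ there are a cycle $\gamma'\in\Sym^n\bA^3$ supported on the plane $\{x=0\}$ and an isomorphism $\theta:Q_\gamma\to M_{\gamma'}$ such that
\[
\nu_{Q^n_C}(q)=\nu_{M_n}(\theta(q))\qquad\text{for all }q\in Q_\gamma.
\]
\end{prop}

\begin{proof}
Write $\gamma=\sum n_ip_i$ with $p_1,\dots,p_r$ distinct. Choose distinct points $p'_1,\dots,p'_r$ of the plane $\{x=0\}$, with $p'_i\in L$ exactly when $p_i\in C$, and put $\gamma'=\sum n_ip'_i$. As $Y$ and $C$ are smooth, there are isomorphisms
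\begin{equation}\label{eq:coords}
\widehat{\sO}_{Y,p_i}\cong\widehat{\sO}_{\bA^3,p'_i}
\end{equation}
carrying the ideal of $C$ to the ideal of $L$. Indeed, both rings are power series rings in three variables, and the two ideals are either both the unit ideal or both generated by two members of a regular system of parameters.

Let $T$ be any scheme. A morphism $T\to Q^n_C$ with set-theoretic image in $Q_\gamma$ is a $T$-flat quotient $\sF$ of $\sI_C\boxtimes\sO_T$ all of whose fibres have cycle $\gamma$. Such a sheaf is supported on $\{p_1,\dots,p_r\}\times T$, so it is killed by a power of the ideal $\mathfrak a\subset\sO_Y$ of $\{p_1,\dots,p_r\}$. Giving the morphism is therefore the same as giving, for $k\gg0$, a $T$-flat quotient of the $(\sO_Y/\mathfrak a^k)\boxtimes\sO_T$-module
\[
(\sI_C/\mathfrak a^k\sI_C)\boxtimes\sO_T
\]
whose fibres have length $n_i$ at $p_i$. The isomorphisms \eqref{eq:coords} identify these data, compatibly in $k$, with the corresponding data for $(\bA^3,L,\gamma')$. We obtain a bijection, natural in $T$,
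\[
\{T\to Q^n_C\text{ with image in }Q_\gamma\}\ \cong\ \{T\to M_n\text{ with image in }M_{\gamma'}\},
\]
where images are meant set-theoretically. Restricted to reduced schemes $T$, it gives the isomorphism $\theta$, by Yoneda's lemma. Restricted to spectra of local Artinian rings, it shows that the complete local rings of $Q^n_C$ at $q$ and of $M_n$ at $\theta(q)$ pro-represent the same functor, hence are isomorphic. Now apply (B2).
\end{proof}

\section{The weighted Euler characteristic}\label{sec:euler}

\subsection{Two rules of integration}
Let $\phi$ be a constructible function on a scheme $X$. We use two standard facts.
\begin{itemize}
\item[(E1)] For a morphism $g:X\to X'$, the function $g_\ast\phi:s\mapsto\chi(g^{-1}(s),\phi)$ is constructible, and $\chi(X,\phi)=\chi(X',g_\ast\phi)$; see~\cite{Mac} or \cite[\S~4.1]{Dim}.
\item[(E2)] If $\bC^\times$ acts on $X$ and $\phi$ is invariant, then $\chi(X,\phi)=\chi(X^{\bC^\times},\phi)$. This is the equality $\chi(V)=\chi(V^{\bC^\times})$ of~\cite{Bia}, applied to invariant locally closed pieces $V$ of the level sets of $\phi$.
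\end{itemize}

\subsection{The proof}
We can now prove the theorem of the Introduction, together with its fibrewise form.

\begin{teo}\label{thm:main}
Let $C$ be a smooth curve in a smooth quasi-projective threefold $Y$. Then
\[
\chi(Q_\gamma,\nu_{Q^n_C})=(-1)^n\chi(Q_\gamma)\qquad\text{for all }\gamma\in\Sym^nY,
\]
and $\tilde\chi(Q^n_C)=(-1)^n\chi(Q^n_C)$.
\end{teo}

\begin{proof}
Given $\gamma$, choose $\gamma'$ as in Proposition~\ref{prop:move}. The action \eqref{eq:action} fixes $\gamma'$, so it preserves $M_{\gamma'}$. The function $\nu_{M_n}-(-1)^n$ is invariant by (B1), and it vanishes at the fixed points by Proposition~\ref{prop:sign}. Hence Proposition~\ref{prop:move} and (E2) give
\[
\chi\bigl(Q_\gamma,\nu_{Q^n_C}-(-1)^n\bigr)=\chi\bigl(M_{\gamma'},\nu_{M_n}-(-1)^n\bigr)=0.
\]
This is the first claim. Applying (E1) to $\sigma$ yields $\chi\bigl(Q^n_C,\nu_{Q^n_C}-(-1)^n\bigr)=0$, which is the second.
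\end{proof}

\begin{rem}
The fibrewise identity cannot be improved to a pointwise one. For $n\geq24$, Jelisiejew, Kool and Schmiermann~\cite{JKS} found points of $\Hilb^n\bA^3$ where the Behrend function equals $-(-1)^n$. After a translation, such a point lies in the open subscheme $\Hilb^n(\bA^3\setminus L)$ of $M_n$.
\end{rem}

\end{document}
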